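\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tchi}{\widetilde\chi}
\title{First-index failure and prescribed peaks for inverse Kazhdan--Lusztig polynomials of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
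Badalov showed that log-concavity of the inverse Kazhdan--Lusztig
polynomial of a matroid can fail at any prescribed indices from two on.
He left open the inequality at index one and unimodality. We disprove
both. The first Tur\'an ratio can be arbitrarily small in every rank at
least five, and no smaller rank has an internal index. In each positive
characteristic, every finite set containing $0$ and $1$ is the exact
ascent set of the coefficients for a representable matroid. Unimodality
also fails for graphic matroids: after rescaling, the coefficient
distributions of series--parallel graphs approximate every probability
measure on the real line.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 05B35, 05A20.
\quad\textbf{Keywords:} matroid; inverse Kazhdan--Lusztig polynomial;
log-concavity; unimodality; series--parallel graph.

\section{Introduction}
Let $Q_M(t)=\sum_jc_jt^j$ be the inverse Kazhdan--Lusztig polynomial of a
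matroid $M$, and let
\[
 \Delta_j(M)=c_j^2-c_{j-1}c_{j+1}\qquad(1\le j<\deg Q_M).
\]
Gao and Xie predicted that no $\Delta_j$ is negative
\cite[Conjecture 4.2]{GX}. Badalov disproved this: over each finite field,
any nonempty finite $S\subset\{2,3,\ldots\}$ is the set of indices with
$\Delta_j<0$ for some matroid \cite[Theorem C]{Bad}. Those matroids have
decreasing coefficients, satisfy $c_1^2>2c_0c_2$, and contain large
projective geometries. Three questions remained \cite[Sections 8 and 9]{Bad}.
Is $\Delta_1$ always nonnegative? Is $Q_M$ always unimodal? Does
log-concavity hold for regular matroids, or in characteristic zero?
We answer all three in the negative.

Here is a first example. Let $\EE=\F_{16^4}$ and truncate the
$\F_{16}$-projective geometry on $\EE\oplus\EE$ to rank five. For each
$a\in\EE$, add one point that lies on the graph of every map
\[
 x\longmapsto a_0x+a_1x^{16}+a_2x^{16^2}+ax^{16^3}
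 \qquad(a_0,a_1,a_2\in\EE)
\]
and is otherwise free. To four decimal places, the resulting matroid has
\begin{equation}\label{eq:example}
 16^{-22}Q_M(t)=1.1757+0.2161\,t+0.0404\,t^2,
\end{equation}
so $\Delta_1(M)<0$. Exact coefficients are given in
Section~\ref{sec:rank-five}.

\subsection{The first index, ascents and limit shapes}
\begin{theoremA}[Failure at the first index]
Fix $r\ge5$. For each prime power $q$ there is a simple $3$-connected
matroid $M_{r,q}$ of rank $r$ such that, as $q\to\infty$,
\[
 \frac{c_1}{c_0}\sim\frac3q,\qquad
 \frac{c_2}{c_0}\ge\frac{1+o(1)}{2q},\qquad\text{and hence}\qquad
 \frac{c_1^2}{c_0c_2}\le\frac{18+o(1)}q .
\]
\end{theoremA}
Thus no inequality $c_1^2\ge\varepsilon c_0c_2$ with $\varepsilon>0$ holds
in any of these ranks. The range of ranks is optimal, because
$\deg Q_M\le1$ in rank at most four. The smallest counterexamples to
log-concavity in \cite{Bad} have rank eight.

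The next theorem prescribes the signs of the differences $c_{j+1}-c_j$.
\begin{theoremB}[Exact ascent patterns]
Let $p$ be a prime and let $A$ be a finite set of nonnegative integers
containing $0$ and $1$. There is a simple matroid $M$, representable over
a finite field of characteristic $p$, such that $Q_M$ has degree
$2\max A+6$, has positive coefficients, and satisfies
\[
 c_j<c_{j+1}\quad(j\in A),\qquad
 c_j>c_{j+1}\quad(j\notin A,\ 0\le j<\deg Q_M).
\]
\end{theoremB}
For instance, $A=\{0,1,3\}$ gives $c_2>c_3<c_4$.

For a tree $G$, let $M_G$ be the cycle matroid of the graph obtained by
joining one new vertex to every vertex of $G$. This graph is
series--parallel, and $M_G$ is representable over every field. Let $J_G$
be the random integer with $\Pr(J_G=j)=c_j/Q_{M_G}(1)$.
\begin{theoremC}[Arbitrary graphic limit shapes]
For every probability measure $\nu$ on $\mathbb R$ there are trees $G_n$
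and real numbers $\alpha_n\to\infty$ and $\beta_n$ such that
$(J_{G_n}-\beta_n)/\alpha_n$ converges in distribution to $\nu$.
In particular, inverse Kazhdan--Lusztig polynomials of series--parallel
graphs can have arbitrarily many peaks, separated by arbitrarily deep
valleys.
\end{theoremC}

Theorem~A starts from a free extension. Placing the new points on the
hyperplanes of a code removes almost all of the contribution of single
points to $Q$, but leaves the contribution of pairs unchanged.
Theorems~B and~C both come from an exact formula for $Q$ on parallel
connections along a forest, Theorem~\ref{thm:forest}.

\subsection{Relation to earlier work}
The closest work is \cite{Bad}. We use its family as an ingredient in
Theorem~B and Corollary~\ref{cor:patterns}. Theorems~A and~C are
independent of it. Our main algebraic tool for Theorem~A is the deletion
formula of Braden--Ferroni--Matherne--Nepal \cite{BFMN}.

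Log-concavity of $Q$ is known for paving matroids \cite{XZ}. For paths
and stars, $M_G$ is a fan or a thagomizer matroid. Formulas and
log-concavity results for these two families are in \cite{GLL,GLX}, and
Theorem~\ref{thm:forest} gives one formula covering both. Cheng--Liu
disproved unimodality for the ordinary Kazhdan--Lusztig polynomial
\cite{CL}. Divoux--Larson--Lowen--Wang turned failures of log-concavity
into many peaks for the numbers of flats, by means of $q$-lifts
\cite{DLLW}. Theorem~B follows the same general strategy with a different
operation.

The subspace families in Section~\ref{sec:first} are lifted cosets of the
rank-metric codes of Delsarte and Gabidulin \cite{Del,Gab}. Such families
are known to define paving $q$-matroids \cite{GLJ,JJP}. The truncations
that we extend are the $q$-niform matroids of \cite{Pro}.

Section~\ref{sec:conventions} collects the inputs and
Section~\ref{sec:first} proves Theorem~A. The forest formula is in
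Section~\ref{sec:forest}, and Sections~\ref{sec:ascents}
and~\ref{sec:graphic} deduce Theorems~B and~C.
Section~\ref{sec:scope} states what we have not settled.

\section{Conventions and algebraic inputs}\label{sec:conventions}
All matroids are loopless. For $M$ of rank $r$, put
$\tchi_M=(-1)^r\chi_M$ and $\mu^+(M)=\tchi_M(0)$, so that
\[
 \tchi_M(t)=\sum_F\mu^+(M|F)(-t)^{r-\rk F},\qquad
 \mu^+(M)=\sum_{Y\text{ spanning}}(-1)^{|Y|-r}.
\]
Sums over $F$ run over flats. The polynomial $Q_M$ is determined by
$Q_M=1$ in rank zero, $\deg Q_M<r/2$ in positive rank, and
\begin{equation}\label{eq:recursion}
 Q_M(t)=\sum_Ft^{\rk F}Q_{M|F}(t^{-1})\,\tchi_{M/F}(t).
\end{equation}
It is multiplicative on direct sums \cite{GX} and has nonnegative
coefficients \cite{BHMPW}. For simple $M$ of rank at least three, the two
lowest coefficients in \eqref{eq:recursion} give
\begin{equation}\label{eq:low}
 c_0(M)=\mu^+(M),\qquad
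 c_1(M)=\sum_{e}\mu^+(M/e)-\sum_{H\text{ hyperplane}}\mu^+(M|H).
\end{equation}

Write $g(n,i)$ for the Gaussian coefficient at $q$, and put
$u_n=q^{\binom n2}$. The projective geometry $\PP(\F_q^n)$ has $Q=u_n$ and
$\tchi=\tchi_n:=\prod_{i=0}^{n-1}(q^i-t)$. For it,
\eqref{eq:recursion} is the identity
\begin{equation}\label{eq:projective}
 \sum_ig(n,i)u_it^i\,\tchi_{n-i}=u_n.
\end{equation}

Let $\tau(N)$ be the coefficient of $t^{(\rk N-1)/2}$ in the
Kazhdan--Lusztig polynomial of $N$, or zero if $\rk N$ is even. In rank
three it is the number of lines minus the number of points \cite{EPW}.
If $N$ is simple and $e$ is not a coloop, then \cite[Theorem 1.4]{BFMN}
states that
\[
 Q_N=Q_{N\setminus e}+(1+t)Q_{N/e}
       -\sum_{F\in T_e}\tau((N|F)/e)\,t^{\rk F/2}Q_{N/F},
\]
where $T_e$ is the set of flats $F\ni e$ for which $F\setminus e$ is not
a flat. Let $\Theta_sR$ be the part of $(1+t)R(t)$ of degree less than
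$s/2$. If $\rk N=s$, the term of the top flat is a monomial of degree
$s/2$, and the other terms of the sum have smaller degree. Therefore
\begin{equation}\label{eq:deletion}
 Q_N=Q_{N\setminus e}+\Theta_sQ_{N/e}
       -\sum_{F\in T_e,\ F\ne E(N)}\tau((N|F)/e)\,t^{\rk F/2}Q_{N/F}.
\end{equation}

\begin{lemma}\label{lem:free}
Let $N$ be simple of rank $s\ge2$, or any matroid of rank $s=1$. Let
$N^{+i}$ be its extension by $i$ free points, and let $T^jN$ be its
truncation to rank $s-j$. Then
\[
 Q_{N^{+i}}=\sum_{j=0}^{s-1}\binom ij\,
       \Theta_s\Theta_{s-1}\cdots\Theta_{s-j+1}Q_{T^jN}.
\]
\end{lemma}
\begin{proof}
The cases $s=1$ and $i=0$ are immediate. If $s\ge2$ and $e$ is a free
point of $N^{+(i+1)}$, then $T_e$ contains only the top flat and
$N^{+(i+1)}/e=(TN)^{+i}$. Apply \eqref{eq:deletion}, induction and
Pascal's rule.
\end{proof}

Finally, we record what we need from \cite[Theorem 7.1 and Sections
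7.2--7.3]{Bad}.
\begin{proposition}[Badalov]\label{prop:badalov}
Let $p$ be a prime and $\varnothing\ne S\subset\{2,\ldots,K-1\}$.
For large $n$ there are simple $\F_p$-representable matroids $N_n$ such
that $Q_{N_n}=\sum_{j=0}^Kb_jt^j$ has positive coefficients and the
following properties as $x=p^n\to\infty$.
\begin{enumerate}
\item There are positive integers $D,e_1,\ldots,e_K$ and positive
constants $\gamma_j$ with $b_j/b_{j-1}\sim\gamma_jx^{-e_j}$. Moreover,
$e_j\ge D+1$ if $j\in S$, and $e_j\le D$ otherwise.
\item For $1\le j<K$, the ratio $b_j^2/(b_{j-1}b_{j+1})$ tends to zero if
$j\in S$, and to a limit in $(1,\infty]$ otherwise.
\end{enumerate}
\end{proposition}
In the notation of that paper, $e_j=D+\lambda(j-1)-\lambda(j)$, with
$\lambda(0)=0$.

\section{Rank-metric codes and the first index}\label{sec:first}

\subsection{Construction and connectivity}
Fix $r\ge5$ and put
\[
 k=r-1,\qquad \EE=\F_{q^k},\qquad m=q^k,\qquad h=q^{k(k-1)}.
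\]
Regard $V=\EE\oplus\EE$ as an $\F_q$-space of dimension $2k$, and let
$X_s$ be the truncation of $\PP(V)$ to rank $s$. For $a\in\EE$, let
$\mathcal C_a$ be the set of graphs of the $\F_q$-linear maps
\[
 x\longmapsto a_0x+a_1x^q+\cdots+a_{k-2}x^{q^{k-2}}+ax^{q^{k-1}}
 \qquad(a_0,\ldots,a_{k-2}\in\EE).
\]
Each graph has dimension $k$, so it is a hyperplane of $X_r$. These
polynomials have degree less than $|\EE|$. Hence the sets $\mathcal C_a$
are disjoint and have $h$ members each. Two polynomials with the same $a$
differ in degree at most $q^{k-2}$, so distinct members of $\mathcal C_a$
meet in dimension at most $k-2$. No two of them form a modular pair.

Add points $f_a$, $a\in\EE$, to $X_r$ one at a time. For $f_a$ use the
modular cut consisting of $\mathcal C_a$ and the top flat
\cite[Section 7.2]{Ox}. This is legitimate at each step, since the members
of $\mathcal C_a$ belong to no earlier cut and so are still hyperplanes,
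with the same intersections. Call the result $M=M_{r,q}$. By induction,
for $Y\subseteq\PP(V)$ and $I\subseteq\EE$,
\begin{equation}\label{eq:rank}
 \rk\bigl(Y\cup\{f_a:a\in I\}\bigr)=
 \begin{cases}
 k,&I=\{a\}\text{ and }\langle Y\rangle\in\mathcal C_a,\\
 \min\{r,\dim\langle Y\rangle+|I|\},&\text{otherwise}.
 \end{cases}
\end{equation}
In particular, $M$ is simple. Two proper subspaces cannot cover $V$, so
in every bipartition of the ground set one side has full rank. The
connectivity function of the bipartition then equals the rank of the
other side. By simplicity, $M$ is $3$-connected.

\subsection{An exact formula}
Let $X'_a$ be the contraction of $f_a$ in the restriction of $M$ to
$\PP(V)\cup\{f_a\}$. By \eqref{eq:rank}, its rank function agrees with that
of $X_k$, except that a set whose linear span lies in $\mathcal C_a$ has
rank $k-1$. Its truncation is $X_{k-1}$. Let $\tau_k$ be the value of
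$\tau$ on the truncation of $\PP(\F_q^k)$ to rank $k-1$.

\begin{proposition}\label{prop:master}
We have
\begin{equation}\label{eq:master}
 Q_M=Q_{X_r}+\sum_{a\in\EE}\Theta_rQ_{X'_a}
 +\sum_{j=2}^{k}\binom mj\Theta_r\cdots\Theta_{r-j+1}Q_{X_{r-j}}
 -mh\,\tau_k\,t^{k/2}.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $f_a$ is added after $i$ other points, producing $N$.
By \eqref{eq:rank}, $N/f_a=(X'_a)^{+i}$. The proper flats in $T_{f_a}$ are
the $h$ hyperplanes $H\cup f_a$ with $H\in\mathcal C_a$. Each contributes
$\tau_kt^{k/2}$ to the sum in \eqref{eq:deletion}. Expand $Q_{N/f_a}$ by
Lemma~\ref{lem:free}, and sum over $i$ using
$\sum_{i=0}^{m-1}\binom i{j-1}=\binom mj$.
\end{proof}

Weisner's theorem expresses $\mu^+$ as the sum of $\mu^+(H)$ over the
hyperplanes avoiding a fixed point. For the truncation of $\PP(\F_q^n)$
to rank $s$, this gives $u_s\,g(n-1,s-1)$. Write $\alpha_s=c_0(X_s)$ and
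$\beta_s=c_1(X_s)$. Then $\beta_1=\beta_2=0$, and \eqref{eq:low} gives
\begin{equation}\label{eq:alpha-beta}
\begin{aligned}
 \alpha_s&=u_s\,g(2k-1,s-1),\\
 \beta_s&=u_{s-1}\bigl(g(2k,1)g(2k-2,s-2)-g(2k,s-1)\bigr)\qquad(s\ge3).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:contraction}
The two lowest coefficients of $Q_{X'_a}$ are
\[
 \alpha'=\alpha_k-hu_k,\qquad \beta'=\beta_k-hu_{k-1}\,g(k-1,1).
\]
\end{lemma}
\begin{proof}
Compare $X'_a$ with $X_k$. The spanning sets that are lost are those whose
linear span is some $H\in\mathcal C_a$. Each $H$ therefore lowers $\mu^+$
by $u_k$. For the same reason it lowers $\mu^+(X_k/e)$ by $u_{k-1}$ for
each of its $g(k,1)$ points $e$. In the second sum of \eqref{eq:low}, the
$g(k,1)$ hyperplanes of $X_k$ inside $H$ each had weight $u_{k-1}$. They
are replaced by the single hyperplane $H$, of weight $u_{k-1}g(k-1,1)$.
Distinct members of $\mathcal C_a$ contain no common hyperplane of $X_k$,
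so these changes add.
\end{proof}

\subsection{Leading terms}
\begin{proof}[Proof of Theorem~A]
Put $z=1/q$ and $\Omega=mhu_k$. For $0<i<n$ we have
$g(n,i)=q^{i(n-i)}(1+z+O(z^2))$. Substituting in \eqref{eq:alpha-beta} gives
\begin{equation}\label{eq:orders}
 \binom mj\alpha_{r-j}\sim\frac{z^{\binom j2}}{j!}\,\Omega
 \quad(0\le j\le k),\qquad
 \beta_s\sim z\alpha_s\quad(3\le s\le r).
\end{equation}
More precisely, $\alpha_k=hu_k(1+z+O(z^2))$. Also
$u_{k-1}g(k-1,1)=zu_k(1+O(z))$. Both differences in
Lemma~\ref{lem:contraction} thus cancel to leading order, and
\begin{equation}\label{eq:cancel}
 m\alpha'\sim z\Omega,\qquad m\beta'=O(z^2)\Omega.
\end{equation}

Now read off coefficients in \eqref{eq:master}. The first term contributes
$(1+o(1))\Omega$ to $c_0$ and $(1+o(1))z\Omega$ to $c_1$. By
\eqref{eq:cancel}, the sum over $a$ contributes $(1+o(1))z\Omega$ to each
of $c_0$ and $c_1$. Since $r\ge5$, the term $j=2$ contributes
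\[
 \binom m2\alpha_{r-2},\qquad
 \binom m2(2\alpha_{r-2}+\beta_{r-2}),\qquad
 \text{at least }\binom m2\alpha_{r-2}
\]
to $c_0,c_1,c_2$ respectively, and $\binom m2\alpha_{r-2}\sim z\Omega/2$.
The terms $j\ge3$ contribute $O(z^3)\Omega$ to $c_0$ and $c_1$.

Every term of \eqref{eq:master} except the last has nonnegative
coefficients. The last term affects $c_0,c_1,c_2$ only if $k=4$. In that
case $\tau_4=g(4,2)-g(4,1)=q^4+q^2$ and $\Omega=q^{22}$, so it lowers $c_2$
by $O(z^2)\Omega$. Altogether,
\[
 c_0\sim\Omega,\qquad c_1\sim3z\Omega,\qquad
 c_2\ge\bigl(\tfrac12+o(1)\bigr)z\Omega.\qedhere
\]
\end{proof}

\subsection{Rank five and patterns containing index one}\label{sec:rank-five}
The polynomial $\sum_F\mu^+(M/F)t^{\rk M-\rk F}Q_{M|F}(t)$ is palindromic
\cite[Theorem 2.2]{BFMN}. Take $r=5$ and compare its coefficients of $t^2$
and $t^3$ for $X_5$. This gives
$c_2(X_5)=q^4\bigl(g(8,2)g(5,2)-g(8,3)g(4,1)\bigr)$. With
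$\eta=\binom m3\alpha_2+\binom m4$, formula \eqref{eq:master} becomes
\begin{align*}
 c_0&=\alpha_5+m\alpha'+\tbinom m2\alpha_3+\eta,\\
 c_1&=\beta_5+m(\alpha'+\beta')+\tbinom m2(2\alpha_3+\beta_3)+3\eta,\\
 c_2&=c_2(X_5)+m\beta'+\tbinom m2(\alpha_3+\beta_3)+2\eta-q^{16}(q^4+q^2).
\end{align*}
At $q=16$ these values give \eqref{eq:example}.

\begin{corollary}\label{cor:patterns}
Let $S$ be a finite set of positive integers with $1\in S$ and
$2,3\notin S$. Some simple matroid has positive, strictly decreasing
coefficients, with $\Delta_j<0$ for $j\in S$ and $\Delta_j>0$ at all other
internal indices.
\end{corollary}
\begin{proof}
Write $Q_{M_{5,16}}=a_0+a_1t+a_2t^2$. This matroid settles $S=\{1\}$.
Otherwise apply Proposition~\ref{prop:badalov} to
$\{j-2:j\in S,\ j>1\}$ and form $M_{5,16}\oplus N_n$. All ratios
$b_j/b_{j-1}$ tend to zero, so
\[
 c_0\sim a_0b_0,\qquad c_1\sim a_1b_0,\qquad c_{j+2}\sim a_2b_j
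 \quad(0\le j\le K).
\]
For large $n$ the coefficients decrease, $\Delta_1<0$ and $\Delta_2>0$.
Part (2) of the proposition gives the other signs.
\end{proof}

\section{Parallel connections along a forest}\label{sec:forest}
Let $G$ be a forest, with an integer $m_e\ge1$ on each edge and an integer
$d_v\ge0$ on each vertex. Take a prime power $q>\max_em_e$. For each $v$
choose an $\F_q$-space $W_v$ of dimension $d_v+1$ and a point
$p_v\in\PP(W_v)$. In $\PP(\bigoplus_vW_v)$ take all points of every
$\PP(W_v)$. For each edge $e=uv$, take also $m_e$ \emph{extra} points on
the line through $p_u$ and $p_v$. Denote this simple matroid by $M(G,m,d)$.
Its components are iterated parallel connections of the geometries
$\PP(W_v)$ and the lines $U_{2,m_e+2}$.

For a set $C$ of vertices carrying integers $k_v\ge0$, put
\[
 \rho_C=\sum_{v\in C}(k_v+1),\qquad
 \Psi_C(t)=\Bigl(\frac{1+t}{1-t}\Bigr)^{|C|-1}\prod_{v\in C}(1-t^{k_v+1}).
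\]
This polynomial satisfies $t^{\rho_C}\Psi_C(t^{-1})=-\Psi_C(t)$. Let
$\Phi_C$ be its part of degree less than $\rho_C/2$. Then
\begin{equation}\label{eq:split}
 \Phi_C(t)=t^{\rho_C}\Phi_C(t^{-1})+\Psi_C(t).
\end{equation}
Also put $a(d,k)=u_{d-k}\prod_{i=0}^{k-1}(q^{d-i}-1)$ for $0\le k\le d$,
and $a(d,k)=0$ for $k>d$.

\begin{theorem}[Forest formula]\label{thm:forest}
We have
\begin{equation}\label{eq:forest}
 Q_{M(G,m,d)}(t)=\sum_{I\subseteq E(G)}\ \sum_{(k_v)}\
 \prod_{e\in I}m_e\prod_va(d_v,k_v)\prod_C\Phi_C(t),
\end{equation}
where $C$ runs over the components of the spanning subgraph with edge set
$I$.
\end{theorem}
\begin{proof}
We first record three identities. From $a(d,0)=u_d$ and
$a(d,k)=(q^d-1)a(d-1,k-1)$, induction gives
\begin{equation}\label{eq:a-sum}
 \sum_ka(d,k)=u_{d+1}.
\end{equation}
Since $g(d,i)a(i,k)=g(d-k,i-k)u_{i-k}\prod_{l<k}(q^{d-l}-1)$, identity
\eqref{eq:projective} gives
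\begin{equation}\label{eq:inside}
 \sum_ig(d,i)\,a(i,k)\,t^{i-k}\,\tchi_{d-i}=a(d,k).
\end{equation}
Now fix a point $p$ in a space of dimension $d+1$. It lies in $g(d,i)$
subspaces of dimension $i+1$. Remove their terms from
\eqref{eq:projective} and use \eqref{eq:a-sum} and \eqref{eq:inside}.
The result is
\begin{equation}\label{eq:outside}
 \sum_{F\not\ni p}u_{\dim F}\,t^{\dim F}\,\tchi_{d+1-\dim F}
 =\sum_ka(d,k)(1-t^{k+1}).
\end{equation}

A set is a flat of a parallel connection exactly when it meets each piece
in a flat. Thus a flat $F$ of $M=M(G,m,d)$ is specified as follows.
Choose subspaces $F_v\le W_v$ and put $U=\{v:p_v\in F_v\}$. Then choose a
set $I'$ of edges of $G-U$, and one extra point on each of them. The flat
also contains the whole line of each edge of $G[U]$, and no other extra
points. Its rank is $|I'|+\sum_v\dim F_v$. The restriction $M|F$ is the
direct sum of $M\bigl(G[U],m,(\dim F_v-1)_v\bigr)$, the geometries
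$\PP(F_v)$ with $v\notin U$, and $|I'|$ coloops.

In $M/F$, each $v\in U$ gives a direct summand $\PP(W_v/F_v)$. An edge of
$I'$ identifies its two end points. The extra points on an edge with just
one end in $U$ become parallel to the other end. A parallel connection
satisfies $\tchi=\tchi'\,\tchi''/(1-t)$ \cite{Bry}, and
$\tchi_{U_{2,m_e+2}}=(1-t)(m_e+1-t)$. Hence
\[
 \tchi_{M/F}=\prod_v\tchi_{d_v+1-\dim F_v}\
 \prod_{e\in I'}\frac1{1-t}\prod_{e\in E(G-U)\setminus I'}\frac{m_e+1-t}{1-t}.
\]

Let $R$ be the right side of \eqref{eq:forest}. It has degree less than
$(\rk M)/2$ when $G$ is nonempty. By induction on rank, it suffices to
verify \eqref{eq:recursion} with $Q_M$ replaced by $R$, and with the
formula used for every restriction. Fix $U$ and sum over all flats with
this $U$. Summing over $I'$ and the chosen extra points gives each edge
of $G-U$ the factor
\[
 \frac{m_et+m_e+1-t}{1-t}=1+m_e\,\frac{1+t}{1-t}.
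\]
Sum over $F_v$ by \eqref{eq:outside} for $v\notin U$, and by
\eqref{eq:inside} for $v\in U$. The total for this $U$ is
\[
 \sum_I\sum_{(k_v)}\prod_{e\in I}m_e\prod_va(d_v,k_v)
 \prod_{C\subseteq U}t^{\rho_C}\Phi_C(t^{-1})
 \prod_{C\cap U=\varnothing}\Psi_C(t),
\]
where $I$ ranges over the edge sets with no edge between $U$ and its
complement. For fixed $I$, summing over $U$ amounts to choosing one of the
two terms of \eqref{eq:split} for each component. The sum is therefore $R$.
\end{proof}

\section{Exact ascent patterns}\label{sec:ascents}
We construct a polynomial with a long constant stretch of coefficients,
preceded by a small drop. Multiplication by it compares each ratio
$b_j/b_{j-1}$ of another polynomial with a threshold that we can choose.

\begin{lemma}\label{lem:plateau}
Fix $m,d\ge1$. For each prime power $q>m$ there is a simple
$\F_q$-representable matroid $L_q$ of rank $2d+5$ such that, as
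$q\to\infty$,
\[
 \frac{Q_{L_q}(t)}{u_{d+1}u_{d+3}}\longrightarrow
 R(t):=2+t+m(1+t)+m(1+t)^2(1+t+\cdots+t^d).
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:forest} to a path with three vertices, labelled
$d,0,d+2$ in order, and with edge labels $1,m$ in the same order. We have
$a(i,i)\sim u_{i+1}$. By \eqref{eq:a-sum}, only the terms with $k_v=d_v$
for all $v$ survive in the limit. The empty edge set contributes $1$, the
first edge contributes $1+t$, and the second contributes $m(1+t)$. When
both edges are chosen, $\rho_C=2d+5$ and
\[
 \Psi_C=(1+t)^2(1+t+\cdots+t^d)(1-t^{d+3}),
\]
so $\Phi_C=(1+t)^2(1+t+\cdots+t^d)$.
\end{proof}

Direct expansion gives
\begin{equation}\label{eq:difference}
 (1-t)R(t)=(2m+2)+(2m-1)t-t^2-mt^{d+1}(1+t)^2.
\end{equation}

\begin{proof}[Proof of Theorem~B]
Put $K=\max A+2$ and $S=\{2,\ldots,K-1\}\setminus A$. This set contains
$K-1$. Take $N_n$, $D$ and $x=p^n$ from Proposition~\ref{prop:badalov}, and
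set $b_j=0$ outside $0\le j\le K$. In Lemma~\ref{lem:plateau} take
\[
 d=K,\qquad m=\lceil x^{D+1/2}\rceil.
\]
The polynomial $R\,Q_{N_n}=\sum_j\hat c_jt^j$ has degree $2K+2$ and
positive coefficients. By \eqref{eq:difference},
\[
 \hat c_{j+1}-\hat c_j=(2m+2)b_{j+1}+(2m-1)b_j-b_{j-1}
       -m(b_{j-K}+2b_{j-K-1}+b_{j-K-2}).
\]
For $0\le j<K$ this equals $(2+o(1))mb_j-b_{j-1}$, which is positive when
$j=0$. For $1\le j<K$, the quantity $mb_j/b_{j-1}$ tends to zero if
$j\in S$ and to infinity otherwise. So for large $n$ the difference is
negative on $S$ and positive on $\{0,\ldots,K-1\}\setminus S=A$.
At $j=K$ it is negative because $b_K/b_0\to0$. For $K<j\le2K+1$ the two
positive terms vanish and the last bracket is positive, so it is negative
again.

Fix such an $n$, and take $M=L_q\oplus N_n$ with $q$ a large power of $p$.
Then $\deg Q_M\le2K+2$, and $Q_M/(u_{d+1}u_{d+3})$ tends to $R\,Q_{N_n}$.
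The finitely many strict inequalities therefore hold for $Q_M$.
\end{proof}

\section{Limit shapes for series--parallel graphs}\label{sec:graphic}

\subsection{A random forest}
For a tree $G$, the matroid $M_G$ is $M(G,m,d)$ with all $m_e=1$ and all
$d_v=0$. Theorem~\ref{thm:forest} becomes
\begin{equation}\label{eq:graphic}
 Q_{M_G}=\sum_{I\subseteq E(G)}\prod_C\Phi_{|C|},\qquad
 \Phi_s(t)=\sum_{0\le j<s/2}\left(\binom{s-1}j-\binom{s-1}{j-1}\right)t^j.
\end{equation}
The displayed coefficients of $\Phi_s$ are positive, and their sum
telescopes to
\[
 \phi_s:=\binom{s-1}{\lfloor(s-1)/2\rfloor}\le2^{s-1},\qquad
 \phi_s\sim2^{s-1}\sqrt{2/(\pi s)}.
\]
We can therefore sample $J_G$ in two steps. First choose $I$ with weight
$\prod_C\phi_{|C|}$. Then choose independent integers $J_C$ with generating
functions $\Phi_{|C|}/\phi_{|C|}$, and add them. Put $\delta_C=|C|-2J_C$,
so that $1\le\delta_C\le|C|$ and
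\[
 \delta:=|V(G)|-2J_G=\sum_C\delta_C.
\]
If $|C|=s$, then $\Pr(J_C\le j)=\binom{s-1}j/\phi_s$ for $j<s/2$.
By Stirling's formula, $\delta_C/\sqrt s$ converges in distribution as
$s\to\infty$ to a variable $\mathcal R$ with
$\Pr(\mathcal R>y)=e^{-y^2/2}$. Its mean is $\sqrt{\pi/2}$.

Let $y_s$ be the total weight of all edge sets of a path with $s$ vertices,
with $y_0=1$. Then
\[
 \sum_{s\ge0}y_sw^s=\frac1{1-\sum_{s\ge1}\phi_sw^s},\qquad
 \sum_{s\ge1}\phi_sw^s=\frac12\left(\sqrt{\frac{1+2w}{1-2w}}-1\right).
\]
The second series has positive coefficients and radius of convergence
$1/2$, and it equals one at $w=2/5$. So the first has a simple pole at
$2/5$ and no other singularity in $|w|\le2/5$. Thus, for some $\kappa>0$,
\begin{equation}\label{eq:path}
 y_s\sim\kappa(5/2)^s.
\end{equation}

\subsection{Construction and dominant configurations}
Fix $h,k\ge1$ and put $P=hk+1$. Let $\Gamma$ be the tree consisting of a
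path $v_0v_1\cdots v_h$, called the \emph{spine}, and $k$ pendant edges,
called \emph{legs}, at each of $v_1,\ldots,v_h$. Its \emph{terminals} are
$v_0$ and the $hk$ outer ends of the legs. Fix integers
$\ell_1,\ldots,\ell_h$ and a real number $\theta_a\in[1,4]$ for each
terminal $a$. For a large integer $N$ put
\[
 \xi=(5/4)^N,\qquad n=\xi^{2P},\qquad n_a=\lfloor\theta_an\rfloor.
\]
Replace each edge $e$ of $\Gamma$ by a path with $L_e$ edges, where
\[
 L_e=(P-1)N\ \text{ for a leg},\qquad
 L_e=kN+\ell_i\ \text{ for }e=v_{i-1}v_i.
\]
This gives a tree $H$ with $O(\log n)$ vertices. Form $G$ by attaching
$n_a$ new leaves to each terminal $a$ of $H$.

For $I\subseteq E(G)$, let $B(I)$ be the set of edges of $\Gamma$ whose
paths lie entirely in $I$. For $0\le i\le h$, let $B_i$ consist of the
first $i$ spine edges and all legs at $v_1,\ldots,v_i$. Let $\mathcal T_i$
be the set of terminals that $B_i$ connects to $v_0$, including $v_0$.

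\begin{lemma}\label{lem:states}
As $N\to\infty$, the probability that $B(I)\in\{B_0,\ldots,B_h\}$ tends to
one. Moreover,
\begin{equation}\label{eq:state-ratio}
 \frac{\Pr(B(I)=B_i)}{\Pr(B(I)=B_0)}\longrightarrow
 \kappa_i\,(4/5)^{\ell_1+\cdots+\ell_i}
 \left(\frac{\prod_{a\in\mathcal T_i}\theta_a}
            {\sum_{a\in\mathcal T_i}\theta_a}\right)^{1/2},
\end{equation}
where $\kappa_i>0$ depends only on $h$, $k$ and $i$.
\end{lemma}
\begin{proof}
Fix $I\cap E(H)$ and sum over the edges to the new leaves. Let $C$ be a
component in $H$ that contains terminals, and put $n_C=\sum_{a\in C}n_a$.
An isolated leaf has weight $\phi_1=1$, so $C$ contributes
\begin{equation}\label{eq:leaves}
 \sum_j\binom{n_C}j\phi_{|C|+j}
 =(1+o(1))\,3^{n_C}\,2^{|C|-1}\sqrt{\frac3{\pi n_C}}.
\end{equation}
Indeed, after division by $3^{n_C}2^{|C|-1}$ the left side is the mean of
$2^{1-|C|-j}\phi_{|C|+j}$ for $j$ binomial with parameters $n_C$ and $2/3$.
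This quantity is at most one. It is uniformly asymptotic to
$\sqrt{3/(\pi n_C)}$ on $|j-2n_C/3|\le n^{2/3}$, and the complement of that
range has probability $o(n^{-1/2})$. The estimate is uniform in $C$, since
$|C|=O(\log n)$. It also shows that the conditional law of $j$ is within
total variation $o(1)$ of this binomial law.

Now fix $B=B(I)$. For $e\notin B$, let $i_e$ and $j_e$ count the
consecutive edges of $I$ starting at the two ends of its path. The
remaining $L_e-1-i_e-j_e\ge0$ inner vertices form a separate path, of total
weight $y_{L_e-1-i_e-j_e}$. The components that meet $V(\Gamma)$ have
$\sum_{e\in B}L_e+\sum_{e\notin B}(i_e+j_e)$ edges in $H$ altogether.
Divide by the common factor $3^{\sum n_a}(5/2)^{\sum L_e}$. The total
weight of $B$ becomes
\begin{equation}\label{eq:weight}
 (1+o(1))\,\sigma_B\prod_{e\in B}(4/5)^{L_e}
 \prod_{C\text{ with a terminal}}\sqrt{\frac3{\pi n_C}},
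\end{equation}
where
\[
 \sigma_B=\sum_{(i_e,j_e)}\ \prod_{e\notin B}
 2^{i_e+j_e}(2/5)^{L_e}y_{L_e-1-i_e-j_e}\ \prod_{C'}2^{1-|C'|}\phi_{|C'|}
\]
and $C'$ runs over the components that meet $V(\Gamma)$ but contain no
terminal. By \eqref{eq:path}, each summand is at most a constant times
$\prod_{e\notin B}(4/5)^{i_e+j_e}$. Hence $\sigma_B$ is bounded. If $B=B_i$,
the sizes $|C'|$ depend only on the $i_e$ and $j_e$. Dominated convergence
then gives $\sigma_{B_i}$ a positive limit that depends only on $h$, $k$
and $i$.

Apart from $\sigma_B$, the weight \eqref{eq:weight} has order
$\xi^{-\mathcal E(B)}$, where
\[
 \mathcal E(B)=(P-1)\,\#\{\text{legs in }B\}+k\,\#\{\text{spine edges in }B\}
       +P\,\#\{\text{components with a terminal}\}.
\]
Consider a component of $B$ with $s$ spine edges and $l$ legs, where
$s+l>0$. Its contribution to $\mathcal E(B)-\mathcal E(\varnothing)$ is
\[
 \begin{cases}
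 ks-l\ge0,&\text{if it contains }v_0,\\
 P-l+ks>0,&\text{if it avoids $v_0$ and }l\ge1,\\
 ks>0,&\text{if it avoids $v_0$ and }l=0.
 \end{cases}
\]
Equality in the first case means that all legs at $v_1,\ldots,v_s$ are
present. So $\mathcal E$ is minimized exactly at $B_0,\ldots,B_h$, which
proves the first assertion. Taking quotients in \eqref{eq:weight} gives
\eqref{eq:state-ratio}.
\end{proof}

\subsection{Prescribing the limit}
\begin{proof}[Proof of Theorem~C]
Let $\nu_0,\ldots,\nu_h$ be positive numbers with sum one, and fix $k$.
Set $\theta_a=1$ except at the end of one leg at each of $v_1,\ldots,v_h$.
We choose the exceptional value $\theta$ at $v_i$, together with $\ell_i$,
successively for $i=1,\ldots,h$. As a function of $\theta$, the limit
\eqref{eq:state-ratio} is proportional to $\sqrt{\theta/(\Sigma+\theta)}$
for some $\Sigma\ge1$. When $\theta$ goes from $1$ to $4$, this increases
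continuously by the factor
\[
 \sqrt{\frac{4(\Sigma+1)}{\Sigma+4}}\ge\sqrt{\frac85}>\frac54.
\]
So $\ell_i\in\mathbb Z$ and $\theta\in[1,4]$ can be chosen to make the
limit equal to $\nu_i/\nu_0$. This choice does not affect the limits with
smaller index. We obtain $\Pr(B(I)=B_i)\to\nu_i$ for every $i$.

Condition on $B(I)=B_i$, and split $\delta$ into three parts. Components
of $H$ with no terminal contribute $O(\log n)$. Each isolated new leaf
contributes one. By the remark after \eqref{eq:leaves}, the number of
isolated leaves is asymptotically normal, with mean $\frac13\sum_an_a$ and
variance $\frac29\sum_an_a$. Finally, a component $C$ with terminals has
$(\frac23+o(1))\theta_Cn$ vertices in $G$, in probability, where
$\theta_C=\sum_{a\in C}\theta_a$. Given $I$, the $\delta_C$ are
independent. Therefore, as $N\to\infty$,
\begin{equation}\label{eq:limit}
 Y:=\frac{\delta-\frac13\sum_an_a}{k\sqrt{2n/3}}
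 \ \Longrightarrow\
 \frac1k\left(\sum_C\sqrt{\theta_C}\,\mathcal R_C
       +\Bigl(\frac13\sum_a\theta_a\Bigr)^{1/2}\mathcal N\right),
\end{equation}
with independent copies $\mathcal R_C$ of $\mathcal R$ and a standard
normal variable $\mathcal N$.

Now let $k\to\infty$, with $h$ fixed. The normal term and the component of
$v_0$ contribute $O(k^{-1/2})$ in probability to the right side of
\eqref{eq:limit}. There are $(h-i)k$ other components. All but at most $h$
of them have $\theta_C=1$, and the rest have $\theta_C\le4$. By the law of
large numbers, the right side tends to $(h-i)\sqrt{\pi/2}$.

The variable $h-Y/\sqrt{\pi/2}$ has the form $(J_G-\beta)/\alpha$, with
$\alpha\to\infty$ as $N\to\infty$. Taking $k$ large and then $N$ large, we
make its law arbitrarily close to the measure with mass $\nu_i$ at $i$.
Increasing affine images of such measures are weakly dense among all
probability measures on $\mathbb R$. A diagonal choice proves the first
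assertion.

For the last assertion take $\nu$ uniform on $\{0,\ldots,h\}$. For real
$y$, the window of integers $j$ with $|(j-\beta_n)/\alpha_n-y|<1/4$ has
$(1+o(1))\alpha_n/2$ members. Its probability tends to $1/(h+1)$ for
$y=0,1,\ldots,h$, and to zero for $y=\frac12,\frac32,\ldots,h-\frac12$.
Choose a largest coefficient in each window of the first kind and a
smallest one in each window of the second kind. These alternate in
position, and the ratio of any of the latter to any of the former tends to
zero.
\end{proof}

By \eqref{eq:graphic}, $c_j(M_G)>0$ for all $0\le j<|V(G)|/2$. A positive
log-concave sequence is unimodal, so Theorem~C also disproves the
Gao--Xie conjecture for graphic matroids. In particular, it gives single
matroids that are counterexamples over all fields at once.

\section{Scope and remaining questions}\label{sec:scope}
Theorem~A shows that every index is now known to admit a failure of
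log-concavity. It does not show that every finite set of positive integers
occurs as the exact set of failures. By \cite{Bad} and
Corollary~\ref{cor:patterns}, a finite set $S$ occurs if $1\notin S$, or if
$2,3\notin S$. We have not settled the general case, and we do not know
whether $\Delta_1$ and $\Delta_2$ can both be negative.

We make no claim that the matroids $M_{r,q}$ are representable, so the
first-index inequality remains open for representable matroids. The
matroids in Theorem~B are direct sums, and their field grows with $A$.
We do not classify the ascent sets that omit $0$ or $1$. Finally, our
results do not address the other half of the Gao--Xie conjecture, that
$Q_M$ has no internal zeros.

\begin{thebibliography}{99}
\bibitem{Bad} E.~Badalov, \emph{Prescribed Tur\'an sign patterns for inverse
Kazhdan--Lusztig polynomials of matroids}, arXiv:2609.13417.
\bibitem{BFMN} T.~Braden, L.~Ferroni, J.~P.~Matherne and N.~Nepal,
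\emph{Inverse Kazhdan--Lusztig polynomials of matroids under deletion},
arXiv:2510.01086.
\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot and B.~Wang,
\emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.
\bibitem{Bry} T.~Brylawski, \emph{A combinatorial model for series-parallel
networks}, Trans. Amer. Math. Soc. 154 (1971), 1--22.
\bibitem{CL} R.~Cheng and S.~Liu, \emph{Kazhdan--Lusztig polynomials of
matroids need not be unimodal}, arXiv:2607.24186.
\bibitem{Del} P.~Delsarte, \emph{Bilinear forms over a finite field, with
applications to coding theory}, J. Combin. Theory Ser. A 25 (1978), 226--241.
\bibitem{DLLW} A.~Divoux, M.~Larson, C.~Lowen and S.~Wang, \emph{Matroid flat
counts can have many peaks}, arXiv:2608.07342.
\bibitem{EPW} B.~Elias, N.~Proudfoot and M.~Wakefield, \emph{The
Kazhdan--Lusztig polynomial of a matroid}, Adv. Math. 299 (2016), 36--70.
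\bibitem{Gab} E.~M.~Gabidulin, \emph{Theory of codes with maximum rank
distance}, Problems Inform. Transmission 21 (1985), 1--12.
\bibitem{GLL} A.~L.~L.~Gao, Y.-X.~Li and Y.~Li, \emph{Inverse Kazhdan--Lusztig
polynomials of fan matroids}, arXiv:2603.25254.
\bibitem{GLX} A.~L.~L.~Gao, Y.~Li and M.~H.~Y.~Xie, \emph{Equivariant inverse
Kazhdan--Lusztig polynomials of thagomizer matroids}, arXiv:2510.11322.
\bibitem{GX} A.~L.~L.~Gao and M.~H.~Y.~Xie, \emph{The inverse Kazhdan--Lusztig
polynomial of a matroid}, J. Combin. Theory Ser. B 151 (2021), 375--392.
\bibitem{GLJ} H.~Gluesing-Luerssen and B.~Jany, \emph{$q$-Polymatroids and
their relation to rank-metric codes}, arXiv:2104.06570.
\bibitem{JJP} B.~Jany, R.~Jurrius and R.~Pendavingh, \emph{Counting
$q$-matroids}, arXiv:2606.20348.
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford
University Press, 2011.
\bibitem{Pro} N.~Proudfoot, \emph{Equivariant Kazhdan--Lusztig polynomials of
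$q$-niform matroids}, arXiv:1808.07855.
\bibitem{XZ} M.~H.~Y.~Xie and P.~B.~Zhang, \emph{Log-concavity of inverse
Kazhdan--Lusztig polynomials of paving matroids}, 2025.
\end{thebibliography}
\end{document}
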